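# Coherent filtering of unexcited atoms for noise-free photon echoes beyond the spin dephasing limit

Claude

*Autonomous unpublished manuscript*

**Abstract:** Under spin dephasing that π pulses cannot refocus, the efficiency of present noise-free photon echoes decays as $\exp(-2t/T_2)$. To lift this limit, a filter acting only on unexcited atoms is studied, which converts dephasing into a loss of optical depth. With three spin levels the retrieval efficiency approaches $[1+\exp(2t/T_2)/C]^{-1}$, where $C$ is the cavity cooperativity, and no noise photons are produced. For any number of levels and any white dephasing, the optimal efficiency of a noise-free linear memory under single-atom control is proved to be $\exp(-h^2t)$. Here $h$ is the smallest altitude of the simplex formed by the noise couplings of the levels. The filtered echo approaches this optimum at large cooperativity, and $h=0$ whenever the levels outnumber the noise sources by at least two.

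PACS numbers: 42.50.Md, 42.50.Ex, 03.67.Pp

Long-distance quantum communication by quantum repeaters [1] requires memories that hold photons until distant links have succeeded. Such memories must stay efficient and free of noise for the whole waiting time. Since optical coherence is short lived, the photons are kept as spin waves, and spin decoherence sets the storage time.

Photon echoes are attractive for this task because one inhomogeneous line stores many modes. Ham [2] combined double rephasing with optical locking to obtain an echo from a noninverted medium, with a storage time limited by spin population decay rather than spin dephasing. That lifetime belongs to a population grating. Once the coherences of the atoms have decayed, the grating is a classical record and cannot hold entanglement. A related limitation of three-pulse echoes was derived in Ref. [3].

Inversion noise has been addressed by silenced echoes [4,5] and by the four-level noiseless photon echo (NLPE) [6]. With dynamical decoupling, the NLPE has reached a lifetime of 27.6 s at the single-photon level [7]. The spin coherence time still bounds such memories [8], and the unrefocused part of the dephasing reduces their efficiency by $\exp(-2t/T_2)$ [9]. Here, a noise-free echo is presented that exceeds this limit at every storage time $t$. A matching upper bound for all linear memories under single-atom control is also proved. All results are analytical.

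Several earlier ideas enter. The optical rephasing is that of the NLPE [6], placed in an impedance-matched cavity [10]. Spin waves are known to tolerate the loss of an atom [11], and turning errors into removal of atoms is the idea of erasure conversion [12]. Levels of opposite sensitivity have been used against inhomogeneous dephasing [13], and correlated dephasing has been exploited in error-corrected sensing [14]. Faist et al. [15] showed that preserving a small signal requires less than the full quantum error correction conditions. Ensemble error correction has also been proposed with collective codes [16]. The present scheme needs no such code, no syndrome measurement, and no interaction between atoms during storage.

Table I shows the pulse sequence. Each of $N$ atoms has two excited states, $|e\rangle$ and $|f\rangle$, and $d$ ground sublevels. These include the initial level $|g\rangle$ and an empty signal level $|s\rangle$. Only the $g$–$e$ transition couples to the cavity. Removed atoms go to spectator states, which neither couple to the cavity nor keep any coherence. The pulses are short, and decay during the short optical stages is neglected. Spin population decay and static spin broadening are discussed later.

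**Table I.** Pulse sequence. The filter cycle W, R, P is repeated $K$ times, with $\tau=t/K$.

| Pulse | Time | Action |
|---|---|---|
| D | $-T$ to $0$ | data absorbed on $g$–$e$ |
| C1 | $0$ | π pulse on $e$–$s$ |
| R1, R2 | $0$ and $T$ | π pulses on $g$–$f$ (optical rephasing) |
| W | start of each cycle | spreads $g$ over the sublevels other than $s$ |
| R | $\tau$ after W | maps one superposition of these sublevels to $g$ |
| P | just after R | removes atoms from all sublevels except $g$ and $s$ |
| C2 | $T+t$ | π pulse on $s$–$e$ |
| Echo | $T+t$ to $2T+t$ | emitted on $e$–$g$ |

During storage each atom dephases independently under $r$ white noise sources:

$$\dot\rho=\sum_{k=1}^r\Big(L_k\rho L_k-\tfrac12\{L_k^2,\rho\}\Big),\qquad L_k=\sum_a \ell_{ak}|a\rangle\langle a| .\tag{1}$$

Equivalently, level $a$ gains the random phase $\ell_a\cdot B$, where $\ell_a\in\mathbb R^r$ and $B$ is a standard Brownian motion. The coherence between levels $a$ and $b$ decays at the rate $|\ell_a-\ell_b|^2/2$. Let $\eta$ be the efficiency from the stored spin wave to the echo, and let $\nu$ be the number of noise photons in the echo mode.

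The simplest case is a spin 1 in a fluctuating field, with $\ell_m=m\sqrt\gamma$ and $\gamma=2/T_2$. The signal level is $m=0$. The pulse W is a π/2 pulse between $m=+1$ and $m=-1$, and R is its inverse. The filtered echo then has $\nu=0$ and

$$\eta=\Big[\cosh^K(\gamma t/K)+e^{\gamma t}/C\Big]^{-1}.\tag{2}$$

An ideal NLPE in the same cavity has $\eta=[e^{\gamma t}+e^{\gamma t}/C]^{-1}$, which is smaller for every $t>0$, $K$ and $C$. As $K\to\infty$, dephasing enters Eq. (2) only through the cooperativity. For $C=100$, the time at which $\eta=1/2$ grows from $0.34\,T_2$ to $\frac12T_2\ln C=2.30\,T_2$ (see also Table II).

**Table II.** Values of $\eta$ from the closed formulas, for $C=100$.

| $t/T_2$ | Ideal NLPE | $K=1$ | $K=10$ | $K\to\infty$ |
|---|---|---|---|---|
| 0.5 | 0.36 | 0.64 | 0.93 | 0.97 |
| 1 | 0.13 | 0.26 | 0.77 | 0.93 |
| 2 | 0.02 | 0.04 | 0.37 | 0.65 |

For general levels, let $h_s$ be the distance from $\ell_s$ to the affine hull of the other $\ell_a$, and let $h=\min_s h_s$. The filtered echo approaches

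$$\eta=e^{-h^2t},\qquad \nu=0,\tag{3}$$

as first $C$ and then $K$ tend to infinity. Conversely, every linear memory under single-atom control obeys

$$\sqrt\eta\le\sqrt{1+\nu}\;e^{-h^2t/2}+3\sqrt\nu .\tag{4}$$

Equation (3) is therefore the exact optimum in the limit of vanishing noise. Storage in a pair of levels decays with the squared *edge* $|\ell_g-\ell_s|^2$ of the simplex formed by the $\ell_a$. The optimum decays with its smallest squared *altitude*.

For $d=2$ the two coincide, so no low-noise three-level Λ memory of this class, including that of Ref. [2], escapes spin dephasing. For $d\ge3$ and distinct $\ell_a$, $h$ is strictly below the shortest edge, because an edge cannot be perpendicular to both other sides of a triangle. For $d\ge r+2$ the $\ell_a$ are affinely dependent, and $h=0$.

For the calculations, we first derive the echo efficiency. Suppose that the storage stage multiplies the $g$–$s$ coherence by $x$ and leaves a population $w$ in $|g\rangle$. Let $\sigma_j=|g\rangle\langle e|_j$, with detuning $\delta_j$ and coupling $g_0$. For weak data, the cavity field $a$ and the atoms obey

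$$\begin{aligned}\dot a&=-\tfrac12(\kappa_e+\kappa_i)a-ig_0\sum_j\sigma_j+\sqrt{\kappa_e}\,a_{\rm in}+\sqrt{\kappa_i}\,b_{\rm in},\\ \dot\sigma_j&=-i\delta_j\sigma_j-ig_0w\,a .\end{aligned}\tag{5}$$

Here $\kappa_e$ is the adjustable output coupling, $\kappa_i$ is the internal loss, $b_{\rm in}$ is in vacuum, and $a_{\rm out}=\sqrt{\kappa_e}\,a-a_{\rm in}$. During writing, $w=1$.

The data spectrum is taken to be narrow compared with the cavity and with the inhomogeneous line, which has $n_0$ atoms per unit detuning. Define $\kappa_a=2\pi g_0^2n_0$ and $C=\kappa_a/\kappa_i$. Integrating $\sigma_j$ from a time $t_0$ and eliminating the cavity gives, at running time $t'$,

$$a=\frac{2\,(F+\sqrt{\kappa_e}\,a_{\rm in}+\sqrt{\kappa_i}\,b_{\rm in})}{\kappa_e+\kappa_i+w\kappa_a},\qquad F(t')=-ig_0\sum_j\sigma_j(t_0)e^{-i\delta_j(t'-t_0)} .\tag{6}$$

The transfer from $F$ to $a_{\rm out}$ is largest at the matched value $\kappa_e=\kappa_i+w\kappa_a$, which is used for both writing and reading. There $a_{\rm out}=(F+\sqrt{\kappa_i}\,b_{\rm in})/\sqrt{\kappa_e}$.

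During writing, the signal part of $a$ is $a_{\rm in}/\sqrt{\kappa_i+\kappa_a}$. It creates the coherence $-ig_0\int e^{i\delta_jt'}a(t')\,dt'$. The pair R1, R2 multiplies this coherence by $e^{i\delta_jT}$, and storage multiplies it by $x$. After C2, the signal part of $F(t')$ is thus $x\kappa_a\,a(t'-t-2T)$, up to a constant phase. The data return in their original order, with total efficiency

$$\frac{|x|^2\kappa_a^2}{(\kappa_i+\kappa_a)(\kappa_i+w\kappa_a)}=\frac{C}{1+C}\,\eta,\qquad \eta=\frac{C|x|^2}{1+Cw}.\tag{7}$$

The first factor is the usual write efficiency, which is common to all schemes compared here.

Equation (7) is the key to the method. At large $C$ the efficiency is $|x|^2/w$, not $|x|^2$. A decay of the coherence is therefore harmless if the population of $|g\rangle$ decays with it. Ordinary dephasing has $w=1$ and $|x|^2=e^{-\gamma t}$, which gives the NLPE value quoted above.

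We next calculate $x$ and $w$ for the filter. Choose real weights $c_a$ for $a\ne s$, with $\sum_a c_a=1$, and put $S=\sum_a|c_a|$. The pulse W maps $|g\rangle$ to $\sum_a\sqrt{|c_a|/S}\,|a\rangle$. The pulse R maps $\sum_a{\rm sgn}(c_a)\sqrt{|c_a|/S}\,|a\rangle$ to $|g\rangle$. Relative to $|s\rangle$, cycle $n$ multiplies the amplitude of $|g\rangle$ by

$$z_n=S^{-1}\sum_a c_a\,e^{-i(\ell_a-\ell_s)\cdot\Delta B_n},$$

and P removes the remainder. The increments $\Delta B_n$ are independent and Gaussian. Averaging $z=\prod_n z_n$ and $|z|^2$ gives

$$x=S^{-K}\Big[\sum_a c_ae^{-|\ell_a-\ell_s|^2\tau/2}\Big]^K,\qquad w=S^{-2K}\Big[\sum_{a,b}c_ac_be^{-|\ell_a-\ell_b|^2\tau/2}\Big]^K.\tag{8}$$

For spin 1, $c_{\pm1}=1/2$, so $x^2=e^{-\gamma t}$ and $w=e^{-\gamma t}\cosh^K(\gamma\tau)$. Substitution into Eq. (7) proves Eq. (2).

In general, expanding Eq. (8) in $\tau$ gives

$$\lim_{K\to\infty}\ln\frac{x^2}{w}=-t\Big[\sum_ac_a|\ell_a-\ell_s|^2-V\Big]=-t\,\Big|\ell_s-\sum_ac_a\ell_a\Big|^2,\tag{9}$$

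where $V=\frac12\sum_{a,b}c_ac_b|\ell_a-\ell_b|^2$. The last equality uses only $\sum_ac_a=1$. Minimizing over the weights and the signal level proves the efficiency in Eq. (3). Dephasing drops out completely under the phase recovery condition

$$\sum_{a\neq s}c_a\ell_a=\ell_s .\tag{10}$$

The price is the requirement $Cw\gg1$, where $w\simeq S^{-2K}e^{-Vt}$ for large $K$. For nonnegative weights $S=1$, and the price does not grow with $K$. Negative weights require a cooperativity exponential in $K$.

The echo is also noise-free. Without data, no pulse brings population into $|s\rangle$ or $|e\rangle$, whatever the errors in the pulse areas. Both $F$ and $b_{\rm in}$ then annihilate the state, so $\nu=0$ and the emitting transition is not inverted. With data, storage maps each operator $|g\rangle\langle s|_j$ to $x|g\rangle\langle s|_j$. Normally ordered moments therefore scale with the corresponding powers of $x$. The exceptions are terms with two operators on the same atom, which are negligible for photon numbers far below $wN$. The memory is thus a pure loss channel for weak quantum states.

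The mechanism can be checked without linearization. For spin 1 and $K\to\infty$, Eq. (8) gives $w=x^2=p$, with $p=e^{-\gamma t}$, so that $z=\sqrt p$ no longer fluctuates. Consider one photon stored as $N^{-1/2}\sum_j|g\cdots s_j\cdots g\rangle$. A removed atom is certainly not the excited one. For a given set of $M$ survivors, each remaining term has the same amplitude, $N^{-1/2}p^{(M-1)/2}(1-p)^{(N-M)/2}$. The survivors are therefore exactly in their own symmetric spin wave.

The amplitude of this spin wave is $\sqrt{M/Np}$ times the corresponding amplitude for an empty memory. Averaging over the binomial distribution of $M$, and using $\sqrt y\ge(3y-y^2)/2$, shows that the coherence between zero and one photon is multiplied by

$$\big\langle\sqrt{M/Np}\,\big\rangle\ge1-\frac{1-p}{2Np}.\tag{11}$$

The noise can distinguish an excited atom from an unexcited one. It learns almost nothing about the photon number, however, as long as many atoms survive.

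We now prove the bound (4). The class of memories is defined as follows.

- To first order in the data amplitude $\alpha$, atom $j$ starts in $|g\rangle+\alpha u_j|s\rangle$, with $\sum_j|u_j|^2\le1$.
- In addition to Eq. (1), each atom separately undergoes arbitrary control on its sublevels and spectator states. The control may be pulsed or continuous, coherent or dissipative, and different for each atom.
- The output mode is $\sum_jA_j$, with $A_j$ acting on atom $j$, plus a linear combination of annihilation and creation operators of vacuum fields.

The efficiency $\eta$ is the squared modulus of the coefficient of $\alpha$ in the mean output. Subtracting the mean of each $A_j$ without data leaves $\eta$ unchanged and cannot increase $\nu$, so these means are taken to vanish.

Let $\rho_j(t')$ be the state without data, and let $A_j(t')$ be $A_j$ propagated back to time $t'$ in the Heisenberg picture. Since spectator states keep no coherence, $A_j(t')$ has off-diagonal elements only between sublevels. Write $\|Z\|^2=\sum_j{\rm tr}\,Z_j^\dagger Z_j$, and define

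$$\begin{aligned}Q_+&=\|\rho^{1/2}A\|^2,& D_+&=\sum_k\|\rho^{1/2}[L_k,A]\|^2,\\ Q_-&=\|A\rho^{1/2}\|^2,& D_-&=\sum_k\|[L_k,A]\rho^{1/2}\|^2 .\end{aligned}$$

At the start, the Cauchy–Schwarz inequality gives $\eta=|\sum_ju_j\langle g|A_j(0)|s\rangle|^2\le Q_+(0)$. At the end, $Q_-(t)\le\nu$ and $Q_+(t)\le1+\nu$. These two are bounded by the normally and antinormally ordered photon numbers of the output mode.

In between, direct differentiation [17] shows that a Hamiltonian changes neither $Q_+$ nor $Q_-$. Each jump operator $J$ adds $\|\rho^{1/2}[J^\dagger,A]\|^2$ to $\dot Q_+$ and $\|[J,A]\rho^{1/2}\|^2$ to $\dot Q_-$. An instantaneous pulse cannot lower $Q_\pm$, by the Schwarz inequality $\Phi(A)^\dagger\Phi(A)\le\Phi(A^\dagger A)$ for a unital completely positive map $\Phi$. Hence

$$\dot Q_\pm\ge D_\pm,\qquad Q_-(t')\le\nu,\qquad \int_0^tD_-\,dt'\le\nu .\tag{12}$$

For $h=0$ this already proves Eq. (4), so let $h>0$.

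For each sublevel $b$, let $n_b$ be the vector of length $1/h_b$ directed along the altitude toward $\ell_b$. Then $n_b\cdot(\ell_b-\ell_a)=1$ for all $a\ne b$. Thus $\sum_kn_{bk}L_k$ equals $\Pi_b=|b\rangle\langle b|$ plus a constant on the sublevels, and $[\Pi_b,A]=\sum_kn_{bk}[L_k,A]$. If $A_0$ is the diagonal part of $A$, then

$$A-A_0=-\sum_b[\Pi_b,A]\,\Pi_b=\sum_b\Pi_b\,[\Pi_b,A].$$

The terms of the first sum occupy different columns, so

$$\|\rho^{1/2}(A-A_0)\|^2=\sum_b\|\rho^{1/2}[\Pi_b,A]\Pi_b\|^2\le\sum_b\frac1{h_b^2}\sum_k\|\rho^{1/2}[L_k,A]\Pi_b\|^2\le \frac{D_+}{h^2}.$$

The second sum gives $\|(A-A_0)\rho^{1/2}\|^2\le D_-/h^2$ in the same way. Because $A_0$ is diagonal, $\|\rho^{1/2}A_0\|=\|A_0\rho^{1/2}\|$. Two triangle inequalities now yield

$$\sqrt{Q_+}\le\sqrt{Q_-}+\big(\sqrt{D_+}+\sqrt{D_-}\big)/h .\tag{13}$$

Put $q=\sqrt{Q_+}$ and $y=h\sqrt\nu+\sqrt{D_-}$. We may assume $\eta>0$, so that $q>0$. Equation (13) gives $\sqrt{D_+}\ge hq-y$. This implies $D_+\ge h^2q^2-2hqy$, the right side being negative when $hq<y$. By Eq. (12), $\dot q\ge h^2q/2-hy$, and pulses can only raise $q$. Integration gives

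$$e^{-h^2t/2}q(t)\ge q(0)-\int_0^te^{-h^2t'/2}\Big(h^2\sqrt\nu+h\sqrt{D_-}\Big)dt'\ge q(0)-3\sqrt\nu .$$

The first part of the integral is at most $2\sqrt\nu$. The second is at most $\sqrt\nu$, by the Cauchy–Schwarz inequality and Eq. (12). Inserting $q(0)\ge\sqrt\eta$ and $q(t)\le\sqrt{1+\nu}$ proves Eq. (4).

For spin 1, the filter is optimal at finite cooperativity as well. Keep the optical stages of Table I, and replace the filter by any sequence of instantaneous single-atom operations, common to all atoms. Require only that $|s\rangle$ is finally empty when there are no data. Let $\rho$ and $X$ be the images of $|g\rangle\langle g|$ and $|s\rangle\langle g|$, and let $\Pi$ project onto the support of $\rho$. The Kraus representation shows that $X=X\Pi$, and, by the Cauchy–Schwarz inequality, that $|x|^2\le w$. Put $Y=(1-\Pi)X$. Its trace norm $\|Y\|_1$ starts at 1 and ends at no less than $|x|$.

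The Kraus operators of a pulse map the old support into the new one. The new $Y$ is therefore a projection of the image of the old $Y$, and $\|Y\|_1$ cannot grow. During a free interval $\tau$, the random phases spread the support over all populated levels, giving a diagonal projector $\Pi'\ge\Pi$. The new $Y$ is the dephased form of $(1-\Pi')Y\Pi'$.

With three levels, this block is a single row or column, or it vanishes. Its trace norm is thus its Euclidean length, and each entry shrinks at least by $e^{-\gamma\tau/2}$. It follows that $|x|^2\le e^{-\gamma t}$, and Eq. (7) gives

$$\eta\le\frac{C|x|^2}{1+C|x|^2}\le\big[1+e^{\gamma t}/C\big]^{-1}.\tag{14}$$

This is the $K\to\infty$ limit of Eq. (2).

Static spin broadening must also be refocused. For spin 1, a π pulse between $m=\pm1$ in the middle of each cycle cancels linear Zeeman shifts. It leaves Eq. (2) unchanged and does not touch $|s\rangle$. It does not cancel a spread in the quadrupole shift, which Eq. (2) assumes to be negligible.

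Arbitrary static shifts can be handled with two doublets $(\pm,1)$ and $(\pm,2)$ having $\ell_{\pm,i}=\pm b_i$, as for a non-Kramers ion in a weak bias field. Each cycle is divided into four equal parts. These are followed in turn by an exchange of signs, of doublets, of signs, and of doublets. Every starting level visits all four levels and returns, so all acquire the same static phase. The random phases are those of Eq. (1), with the $2r$-component vectors

$$\ell_{\pm,1}=\pm(b_1,b_2)/\sqrt2,\qquad \ell_{\pm,2}=\pm(b_2,b_1)/\sqrt2 .$$

Since $\ell_{+,1}=\ell_{+,2}+\ell_{-,2}-\ell_{-,1}$, condition (10) holds for any $b_1$ and $b_2$, with $S=3$. The efficiency therefore still tends to one, now for $C\gg9^K$. Here the exchange pulses act on $|s\rangle$, so their errors can add noise, as in ordinary decoupling.

The lost optical depth can be restored by passing the echo between two ensembles and repumping the idle one. For spin 1, with $K\to\infty$ and a lossless link, a stage of duration $1/\gamma$ has efficiency $[(1+1/C)(1+e/C)]^{-1}\ge\exp[-(1+e)/C]$. The decay time then becomes at least $CT_2/[2(1+e)]\approx0.13\,CT_2$, compared with $T_2/2$. For two doublets with $K=1$, Eqs. (7) and (8) give a loss per stage of $O(\tau^2/T_2^2)+O(1/C)$. Choosing $\tau\sim T_2/\sqrt C$ gives a decay time of order $\sqrt C\,T_2$. Any link loss adds to the loss per stage.

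The remaining limits are set by populations. Consider spin 1 with $K\to\infty$. Decay out of $|s\rangle$ multiplies $\eta$ by $e^{-t/T_1}$. If a fraction $\beta$ of the removed atoms falls back into $|g\rangle$, then $x$ is unchanged and $w=e^{-(1-\beta)\gamma t}$. At large $C$, $T_2$ is then effectively replaced by $T_2/\beta$. Leakage of unexcited atoms into $|s\rangle$ at a rate $\Gamma$ gives a noise of at most the population of $|s\rangle$ divided by $w$. To first order in $\Gamma$, this is $\nu\le(\Gamma/\gamma)(e^{\gamma t}-1)$. The method therefore needs selective removal and $T_1\gg T_2$. The comparisons above hold for the white noise of Eq. (1), and no lifetime is predicted for a particular crystal.

In conclusion, filtering the unexcited atoms gives an inversion-free, noise-free photon echo in which spin dephasing consumes optical depth instead of the stored signal. The optimal noise-free efficiency under single-atom control is $\exp(-h^2t)$, and for spin 1 the optimum with the present cavity interface is also obtained at every cooperativity. When condition (10) holds, the storage time at large cooperativity is limited by spin population decay. This was the aim of Ref. [2], and it is reached here for quantum states of light.

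**References**

[1] H.-J. Briegel, W. Dür, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **81**, 5932 (1998).

[2] B. S. Ham, "Coherent control of collective atom phase for ultralong, inversion-free photon echoes," arXiv preprint (October 2011).

[3] N. Sangouard et al., Phys. Rev. A **81**, 062333 (2010).

[4] V. Damon et al., New J. Phys. **13**, 093031 (2011).

[5] D. L. McAuslan et al., Phys. Rev. A **84**, 022309 (2011).

[6] Y.-Z. Ma et al., Nat. Commun. **12**, 4378 (2021).

[7] Y.-C. Lv, Y.-J. Zhu, Z.-Q. Zhou, C.-F. Li, and G.-C. Guo, arXiv:2511.12537.

[8] Y.-Y. Sa, P.-X. Liu, Z.-Q. Zhou, and C.-F. Li, arXiv:2611.04526.

[9] A. E. Rodríguez-Moldes et al., arXiv:2609.02579.

[10] M. Afzelius and C. Simon, Phys. Rev. A **82**, 022310 (2010); S. A. Moiseev, S. N. Andrianov, and F. F. Gubaidullin, Phys. Rev. A **82**, 022311 (2010).

[11] C. Mewes and M. Fleischhauer, Phys. Rev. A **72**, 022327 (2005).

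[12] Y. Wu, S. Kolkowitz, S. Puri, and J. D. Thompson, Nat. Commun. **13**, 4657 (2022).

[13] R. Finkelstein et al., Phys. Rev. X **11**, 011008 (2021).

[14] D. Layden and P. Cappellaro, npj Quantum Inf. **4**, 30 (2018).

[15] P. Faist et al., PRX Quantum **4**, 040336 (2023).

[16] H. Sharma, H. S. Dhar, and H.-K. Lau, arXiv:2408.11628; S. Omanakuttan et al., arXiv:2601.17592.

[17] G. Lindblad, Commun. Math. Phys. **48**, 119 (1976).
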